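\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Solv}{\mathsf{Solv}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Monopoles on SOLV manifolds beyond the spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Lin proved that a $\Solv$ rational homology sphere has no irreducible Seiberg-Witten solutions when all of its fibers are sufficiently small. We show that one long stretch of small fibers is enough, the length depending only on the size of the remaining fibers, and we relax the meaning of ``small'' by a factor of $16$. The result covers manifolds with arbitrarily small spectral gap on coexact $1$-forms. It rests on a lower bound for irreducible solutions which holds for every $\Solv$ metric. We also show that for the other left-invariant metrics on the group, large fibers force irreducible solutions to exist.
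\end{abstract}
\maketitle

A closed oriented three-manifold $Y$ modeled on $\Solv$, that is, on the metric $e^{2z}dx^2+e^{-2z}dy^2+dz^2$, is a torus bundle or a torus semibundle. It is covered by $T^2\times\R$, and the \textit{fibers} $T_z=T^2\times\{z\}$ are flat tori whose area is constant and whose shape varies periodically with $z$. The area is a free parameter of the geometry. We measure the size of $T_z$ by the first positive eigenvalue $\lambda_1(z)$ of its Laplacian, which is comparable to $\mathrm{diam}(T_z)^{-2}$.

The semibundles are rational homology spheres, and they are $L$-spaces \cite{BGW}, \cite{RR}. Lin \cite{Lin} found a geometric explanation for this fact: if the fibers are small enough, suitable small regular perturbations of the Seiberg-Witten equations \cite{KM} have no irreducible solutions. His proof requires $\lambda_1(z)>16$ for every $z$. Our main theorem allows fibers of any diameter.

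\begin{thm}\label{main}
For every $\kappa>0$ there is $\ell(\kappa)>0$ with the following property. Let $Y$ be a closed oriented $\Solv$-manifold with $\lambda_1(z)\geq\kappa$ for all $z$, and suppose that $\lambda_1(z)\geq1$ on some interval in $\R$ of length $\ell(\kappa)$. Then the Seiberg-Witten equations on $Y$ have no irreducible solutions, in any spin$^c$ structure. If $Y$ is a rational homology sphere, there are arbitrarily small regular perturbations for which this remains true.

In particular, these conclusions hold whenever $\lambda_1(z)\geq1$ for all $z$.
\end{thm}

The last sentence enlarges the range of areas in \cite{Lin} by a factor of $16$ for every $Y$. In general the gain is unbounded. The manifold $Y$ determines a periodic sequence of positive integers $(a_i)$, the continued fraction period of an eigendirection of its monodromy (see Section \ref{large}). The condition of \cite{Lin} forces the area of the fibers to be less than $\pi^2/(2\max a_i)$. By contrast, we have the following, where $\lambda_1^*$ is the first eigenvalue of the Laplacian of $Y$ on coexact $1$-forms.

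\begin{cor}\label{corol}
For every $n$ there is $k$ such that, if all $a_i$ are at most $n$ and $k$ consecutive ones equal $1$, the conclusions of Theorem \ref{main} hold for every $\Solv$ metric on $Y$ with fibers of area at most $8\pi^2/3$. They hold for a sequence of $\Solv$ rational homology spheres along which $\lambda_1^*\to0$ and $\max_z\mathrm{diam}(T_z)\to\infty$.
\end{cor}

For fixed $n$, the proportion of words in $\{1,\dots,n\}$ that contain the required run tends to $1$ with the length of the word.

The argument of \cite{Lin} uses a criterion of Lin and Lipnowski \cite{LL}, refining \cite{Lin1}, which for a $\Solv$ metric reads $\lambda_1^*\geq1$. The extension of that method to $b_1>0$ in \cite{Lin2} also assumes a large spectral gap. The examples in Corollary \ref{corol} are therefore out of reach of these criteria. Our replacement for the gap is the next result, which has no smallness hypothesis.

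\begin{thm}\label{lower}
For every $\kappa>0$ there is $c(\kappa)>0$ such that, if $(B,\Psi)$ is an irreducible solution on a closed oriented $\Solv$-manifold with $\lambda_1(z)\geq\kappa$ for all $z$, then the average of $|\Psi|^2$ over every fiber is at least $c(\kappa)$.
\end{thm}

One would like to know whether Theorem \ref{main} holds with no assumption on the fibers at all. We do not settle this question. We do show that the answer is negative for all the other left-invariant metrics on the group. Up to isometry and scaling \cite{Mil}, the left-invariant metrics are
\[
g_{\theta,t}=t^2\left(e^{2z}dx^2+2\cos\theta\,dx\,dy+e^{-2z}dy^2\right)+dz^2,\qquad 0<\theta<\pi,\quad t>0.
\]
They all descend to $Y$, where $t$ rescales the fibers. The $\Solv$ metrics are those with $\theta=\pi/2$.

\begin{thm}\label{other}
Fix a $\Solv$ rational homology sphere, a spin$^c$ structure, an angle $\theta\neq\pi/2$ and an integer $k$. If $t$ is large enough, every sufficiently small regular perturbation of the Seiberg-Witten equations for $g_{\theta,t}$ has at least $k$ gauge equivalence classes of irreducible solutions.
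\end{thm}

In Section \ref{setup} we write the equations in the left-invariant frame and recall the Fourier expansion along the fibers used in \cite{Lin}. In Section \ref{small} we show that a long stretch of small fibers contains a fiber on which the spinor is small. Section \ref{bound} contains the proof of Theorem \ref{lower}, which combines a monotonicity formula with an estimate for the individual Fourier modes of the spinor. Perturbations are treated in Section \ref{trans}, where we complete the proof of Theorem \ref{main}. Corollary \ref{corol} and Theorem \ref{other} are proved in Section \ref{large}.

\section{Solvmanifolds and the Seiberg-Witten equations}\label{setup}

We refer to \cite{Sco} and \cite{Lin} for the following facts. An orientation-preserving isometry of $\Solv$ is a left translation composed with one of the maps sending $(x,y,z)$ to
\begin{equation}\label{isom}
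(x,y,z),\qquad(-x,-y,z),\qquad(y,x,-z),\qquad(-y,-x,-z).
\end{equation}
The translations of the $(x,y)$-plane in $\pi_1(Y)$ form a lattice $\Lambda$. We work on the cover $M=\Lambda\backslash\Solv=T^2\times\R$. Its deck group acts faithfully on the $z$-line. This group is infinite cyclic if $b_1(Y)=1$ and infinite dihedral if $b_1(Y)=0$. On $M$ we have the orthonormal frame
\[
e_1=e^{-z}\partial_x,\quad e_2=e^z\partial_y,\quad e_3=\partial_z,\qquad [e_3,e_1]=-e_1,\quad[e_3,e_2]=e_2,\quad[e_1,e_2]=0,
\]
with dual coframe $\X,\Y,\Z$. A prime denotes $\partial_z$. In components,
\begin{equation}\label{curl}
\ast d\alpha=\left(e_2\alpha_3-\alpha_2'+\alpha_2,\ \ \alpha_1'+\alpha_1-e_1\alpha_3,\ \ e_1\alpha_2-e_2\alpha_1\right).
\end{equation}

We write $\av{F}$ for the average of $F$ over $T_z$, and put $\tilde F=F-\av F$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ denote the $L^2$ product and norm on $T_z$ for the probability measure. All of these depend on $z$. A function on $M$ has an expansion $\sum F_\mu(z)e^{i(\mu_1x+\mu_2y)}$ over the dual lattice $\Lambda^*=\{\mu:\mu\cdot\Lambda\subset2\pi\mathbb Z\}$. For a given mode $\mu$ we set
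\[
p=\mu_1e^{-z},\qquad q=\mu_2e^z,\qquad r^2=r_\mu^2=p^2+q^2.
\]
The set $\Lambda^*$ is discrete and invariant under a hyperbolic diagonal matrix, so $\mu_1\mu_2\neq0$ for $\mu\neq0$. With $z_\mu=\frac12\log|\mu_1/\mu_2|$ we have
\begin{equation}\label{cosh}
r_\mu^2=2|\mu_1\mu_2|\cosh2(z-z_\mu),\qquad\lambda_1(z)=\min_{\mu\neq0}r_\mu^2 .
\end{equation}
Thus $\lambda_1\geq\kappa$ everywhere if and only if $2|\mu_1\mu_2|\geq\kappa$ for all $\mu\neq0$.

We use the conventions of \cite{KM}, in which the equations are $D_B\Psi=0$ and $\frac12\rho(F_{B^t})=(\Psi\Psi^*)_0$. On $M$ the spinor bundle is $\mathbb C^2\otimes L$ for a line bundle $L$, and $\rho(e_j)=i\tau_j$, where the $\tau_j$ are the Hermitian Pauli matrices, with $\tau_1\tau_2=i\tau_3$. The spin$^c$ connection corresponds to a connection $\nabla$ on $L$, locally $d+ia$, which we extend trivially to $\mathbb C^2\otimes L$. The Christoffel symbols cancel in the Dirac operator \cite[Section 3]{Lin}, so that $D_B=i\sum\tau_j\nabla_j$. Put
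\[
\psi=\Psi/\sqrt2,\qquad P_j=-i\nabla_j,\qquad\xi_j=\psi^*\tau_j\psi,\qquad m(z)=\|\psi\|^2.
\]
The $1$-form $\xi$ descends to $Y$, and $|\xi|=|\psi|^2$. The equations become
\begin{equation}\label{SW}
\nabla_3\psi=(\tau_2P_1-\tau_1P_2)\psi,\qquad\ast da=\xi .
\end{equation}
In particular $\xi$ is coclosed. The scalar curvature is $-2$, so the Weitzenb\"ock formula gives
\begin{equation}\label{weitz}
\Delta|\Psi|^2=|\Psi|^2-|\Psi|^4-2|\nabla_B\Psi|^2 .
\end{equation}
By the maximum principle, followed by elliptic estimates in a Coulomb gauge on unit balls of the universal cover, every solution satisfies
\begin{equation}\label{apriori}
|\psi|^2\leq1/2,\qquad|\nabla\psi|\leq C
\end{equation}
for a universal constant $C$.

\section{A stretch of small fibers}\label{small}

In this section all constants are universal. Our goal is the following.

\begin{prop}\label{stretch}
If $\lambda_1(z)\geq1$ on $[z_0,z_1]$, where $z_1-z_0>4$, then every solution satisfies $\int_{z_0+2}^{z_1-2}m^3\,dz\leq C$.
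\end{prop}

We start from the identity behind the criterion of \cite{LL}, but we keep the whole Ricci term and localize in $z$. This leads to the quadratic form in the next lemma.

\begin{lemma}\label{form}
Fix a mode $\mu$ and real functions $f,g,h$ of $z$ with $h'+pf+qg=0$. Set
\[
\mathcal Q=f'^2+g'^2+h'^2+r^2(f^2+g^2+h^2)+4h(pf-qg).
\]
Then $\mathcal Q\geq0$ wherever $r=0$ or $r\geq2$. If $2|\mu_1\mu_2|\geq1$, then at every point
\[
\mathcal Q+\left(\zeta(f^2+g^2+h^2/2)\right)'\geq0,\qquad\text{where }\zeta=|q|-|p|.
\]
\end{lemma}

\begin{proof}
The first claim follows from $|4h(pf-qg)|\leq r^2(f^2+g^2)+4h^2$. For the second, we may assume $p,q>0$, changing the signs of $f$ and $g$ if necessary. Let $\sigma=p+q$ and $n=4pq$. Then
\[
\zeta'=\sigma,\qquad\zeta^2=\sigma^2-n,\qquad r^2=\sigma^2-n/2,\qquad2\leq n\leq\sigma^2 .
\]
With $k=\sigma+n/2$ we have $f'^2+r^2f^2+(\zeta f^2)'=(f'+\zeta f)^2+kf^2$, and likewise for $g$. After substituting for $h'$, the expression in question is therefore at least
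\[
k(f^2+g^2)+(pf+qg)^2+2h\,b\cdot(f,g)+(r^2+\sigma/2)h^2,\qquad b=2(p,-q)-\tfrac{\zeta}{2}(p,q).
\]
The block in $(f,g)$ is positive definite. Its determinant is $k\sigma(\sigma+1)$ and its adjugate is $kI+(q,-p)^T(q,-p)$. Since $b\cdot(q,-p)=n$, the form is nonnegative provided that
\[
k\sigma(\sigma+1)(r^2+\sigma/2)\geq k|b|^2+n^2,\qquad\text{where }|b|^2=4r^2+2\sigma\zeta^2+\zeta^2r^2/4 .
\]
Multiplying by $2/k$ and expanding, this becomes
\[
\Phi(\sigma,n):=\frac32\sigma^4-\sigma^3-7\sigma^2+\Big(4+3\sigma-\frac{\sigma^2}4\Big)n-\frac{n^2}4-\frac{4n^2}{2\sigma+n}\geq0 .
\]
As $\Phi$ is concave in $n$, it is enough to check $n=\sigma^2$ and $n=2$, for $\sigma\geq\sqrt2$. First,
\[
(\sigma+2)\Phi(\sigma,\sigma^2)=\sigma^2(\sigma^3+4\sigma^2-3\sigma-6),
\]
and the cubic equals $2-\sqrt2$ at $\sqrt2$ and increases from there. Second, writing $\sigma=\frac32+t$ with $t>-\frac1{10}$,
\begin{align*}
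2(\sigma+1)\Phi(\sigma,2)&=3\sigma^5+\sigma^4-17\sigma^3-3\sigma^2+26\sigma-2\\
&=\tfrac{23}{32}-\tfrac{133}{16}t+t^2\left(\tfrac{141}4+\tfrac{113}2t+\tfrac{47}2t^2+3t^3\right)\geq\tfrac{23}{32}-\tfrac{133}{16}t+29t^2 .
\end{align*}
The last quadratic has negative discriminant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stretch}]
Lin and Lipnowski \cite{LL} show that every solution satisfies the pointwise identity $|\nabla\xi|^2+|d\xi|^2=|\Psi|^2|\nabla_B\Psi|^2$, where $\nabla\xi$ is the Levi-Civita derivative. Multiplying (\ref{weitz}) by $|\Psi|^2/4$, we get
\[
\tfrac12\Delta|\xi|^2+\big|d|\xi|\big|^2+2|\xi|^3-|\xi|^2+\tfrac12\left(|\nabla\xi|^2+|d\xi|^2\right)=0 .
\]
We have $\mathrm{Ric}(\xi,\xi)=-2\xi_3^2$ and $d^*\xi=0$. By the Bochner formula, $|\nabla\xi|^2-|d\xi|^2-2\xi_3^2$ is the divergence of a vector field of size $O(|\xi||\nabla\xi|)$. Integrating over $J=[z_0+2,z_1-2]$ and bounding the boundary terms by (\ref{apriori}), we find
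\begin{equation}\label{slab}
\int_J\big\langle2|\xi|^3+|d\xi|^2-\xi_1^2-\xi_2^2\big\rangle\,dz\leq C .
\end{equation}

Write the Fourier coefficient $\xi_\mu$ as $(f,g,ih)$. Coclosedness reads $h'+pf+qg=0$. By (\ref{curl}), this mode contributes
\[
|g-g'-qh|^2+|f+f'+ph|^2+|pg-qf|^2+|h'+pf+qg|^2-|f|^2-|g|^2
\]
to $\av{|d\xi|^2-\xi_1^2-\xi_2^2}$. Real and imaginary parts decouple, and for real $f,g,h$ the contribution equals $\mathcal Q+\left(f^2-g^2+2h(pf+qg)\right)'$.

If $0<2|\mu_1\mu_2|<1$, then $z_\mu\notin[z_0,z_1]$ by (\ref{cosh}). As $r_\mu\geq1$ at both endpoints, $r_\mu^2\geq\cosh4>4$ on $J$. So one of the two parts of Lemma \ref{form} applies on $J$ to every mode. The integral of each contribution is then bounded below by boundary terms of size $O((1+r_\mu)|\xi_\mu|^2)$, and the sum of these is bounded by (\ref{apriori}). We conclude from (\ref{slab}) and $m^3\leq\av{|\xi|^3}$.
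\end{proof}

\section{A lower bound for the spinor}\label{bound}

We now prove Theorem \ref{lower}. We may assume $\kappa\leq1$. In this section constants depend only on $\kappa$. A left translation in the $z$ direction changes $\Lambda$ but not $\kappa$, so we are free to choose the origin of $z$.

We begin with a monotonicity formula for the quantities
\[
Q_1=(\psi,\tau_2P_1\psi),\qquad Q_2=(\psi,\tau_1P_2\psi).
\]
It is a relative of Witten's integration by parts on K\"ahler surfaces \cite{Wit}. The curvature equation gives
\[
[P_1,P_2]=-i\xi_3,\qquad[\nabla_3,P_1]=-P_1+\xi_2,\qquad[\nabla_3,P_2]=P_2-\xi_1 .
\]
In particular, the anticommutator of the symmetric operators $\tau_2P_1$ and $-\tau_1P_2$ is $\tau_3\xi_3$. Set $u=\av{\xi_2}$. Differentiating with the help of (\ref{SW}), we obtain
\begin{align}
m'&=2(Q_1-Q_2),\qquad u'=2(\psi,P_1\psi),\label{first}\\
Q_1+Q_1'&=2\|P_1\psi\|^2+\|\xi_2\|^2+\|\xi_3\|^2,\label{Q1}\\
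Q_2-Q_2'&=2\|P_2\psi\|^2+\|\xi_1\|^2+\|\xi_3\|^2.\label{Q2}
\end{align}
By (\ref{apriori}), $|Q_j|\leq C\sqrt m$. Hence $e^zQ_1$ is nondecreasing with limit $0$ at $-\infty$, and $e^{-z}Q_2$ is nonincreasing with limit $0$ at $+\infty$. Both $Q_j$ are thus nonnegative.

\begin{lemma}\label{positive}
For every $t>0$ there is $c_t>0$ such that $m(z)\geq t$ implies $Q_1(z)\geq c_t$.
\end{lemma}

\begin{proof}
Take $z=0$, and set $S=1+6/t^2$ and $b=e^SQ_1(0)$. Suppose that $b\leq\min(t/4S,\,t^2/8)$. By (\ref{Q1}) we have $Q_1\leq b$ on $[-S,0]$ and $\int_{-S}^0\|\xi_2\|^2\leq b$. By (\ref{first}),
\[
m(z)\geq t/2+2\int_z^0Q_2\qquad\text{for }z\in[-S,0].
\]
So $\|\xi\|^2\geq m^2\geq t^2/4$ on this interval. Integrating (\ref{Q2}) over $[z,z+1]$ gives $Q_2(z)\geq t^2/(8e)$ for $z\in[-S,-1]$. Therefore $m(-S)\geq6/(4e)>1/2$, contradicting (\ref{apriori}).
\end{proof}

Next we study the Fourier modes of a small spinor. Assume that $\av{\xi_3}=0$, so that $L$ is trivial. Choose a gauge on $M$ with $e_1a_1+e_2a_2=0$ and $\av{a_3}=0$. By (\ref{curl}), the averages $\bar a_j=\av{a_j}$ satisfy
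\begin{equation}\label{mean}
\bar a_1'=-\bar a_1+u,\qquad\bar a_2'=\bar a_2+v,\qquad\text{where }v=-\av{\xi_1}.
\end{equation}
In a mode $\mu\neq0$, the gauge condition and (\ref{curl}) give
\[
pa_1+qa_2=0,\qquad i(pa_2-qa_1)=\xi_3,\qquad ir^2a_3=2(pa_1-qa_2)-p\xi_2+q\xi_1 .
\]
Hence
\begin{equation}\label{coulomb}
|a_\mu|\leq C|\xi_\mu|/r_\mu\leq C|\xi_\mu|\quad(\mu\neq0),\qquad\sup_{T_z}|\tilde a|\leq C\|\xi\|^{1/2}.
\end{equation}
The last bound follows from Cauchy-Schwarz. Indeed $\sum r_\mu|\xi_\mu|^2\leq C\|\xi\|$ by (\ref{apriori}), and $\sum_{\mu\neq0}r_\mu^{-3}\leq C$ because the points $(p,q)$ are $\sqrt\kappa$-separated.

Put $\pp_\mu=\mu_1e^{-z}+\bar a_1$ and $\qq_\mu=\mu_2e^z+\bar a_2$. The Dirac equation becomes
\[
\psi_\mu'=(\pp_\mu\tau_2-\qq_\mu\tau_1)\psi_\mu+(A\psi)_\mu,\qquad A=\tilde a_1\tau_2-\tilde a_2\tau_1-i\tilde a_3 .
\]
Let $m_\mu=|\psi_\mu|^2$, $u_\mu=\psi_\mu^*\tau_2\psi_\mu$ and $v_\mu=-\psi_\mu^*\tau_1\psi_\mu$. Their sums over $\mu$ are $m$, $u$ and $v$. With $E_\mu=2|\psi_\mu||(A\psi)_\mu|$, we have
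\begin{equation}\label{ODE}
\begin{gathered}
\pp_\mu'=-\pp_\mu+u,\qquad\qq_\mu'=\qq_\mu+v,\qquad|m_\mu'|\leq2(|\pp_\mu|+|\qq_\mu|)m_\mu+E_\mu,\\
|u_\mu'-2\pp_\mu m_\mu|\leq E_\mu,\qquad|v_\mu'-2\qq_\mu m_\mu|\leq E_\mu .
\end{gathered}
\end{equation}
Finally, for $t>0$ let $\delta_tF=\left(F(x+t,y,z)-F(x,y,z)\right)/t$.

\begin{lemma}\label{modes}
There is $\varepsilon>0$, depending only on $\kappa$, such that the following holds. If $\av{\xi_3}=0$ and $|\psi|^2\leq\varepsilon$ for $z\in[0,S]$, then in any gauge as above and for all $t>0$,
\[
\int_0^Sm^2\,dz\leq C,\qquad\max_{[0,S]}\|\delta_t\psi\|^2\leq C\left(\|\delta_t\psi\|^2(0)+\|\delta_t\psi\|^2(S)\right).
\]
The constant $C$ is independent of $S$ and $t$.
\end{lemma}

\begin{proof}
Let $s=\sqrt\kappa/4$ and assume $\varepsilon\leq s/8$. The constants below do not depend on $\varepsilon$. Call a mode \textit{slow} at $z$ if $|\pp_\mu|\leq s$ and $|\qq_\mu|\leq s$, and \textit{fast} otherwise. As $8s^2<\kappa$, at most one mode is slow at each $z$. Split $\psi=\psi^{\rm s}+\psi^{\rm f}$ accordingly, and set
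\[
w=\|\psi^{\rm f}\|^2,\quad W=\int_0^Sw,\quad\hat w(z)=\int_0^Se^{-|z-z'|}w(z')\,dz',\quad G_\mu=\int_0^S(|\pp_\mu|+|\qq_\mu|)m_\mu .
\]

\textit{Step 1: a single mode.} We claim that
\begin{equation}\label{single}
G_\mu\leq2m_\mu(0)+2m_\mu(S)+2\int_0^SE_\mu+8\int_0^Sm_\mu\hat w .
\end{equation}
The idea is that $\mathrm{sign}(\pp_\mu)u_\mu$ would be increasing, even at the zeros of $\pp_\mu$, if $\mu$ were the only mode present.

We have $|u|,|v|\leq\varepsilon<s$. By (\ref{ODE}), the subset of $[0,S]$ where $|\pp_\mu|\leq s$ is empty or a final interval $[t_\mu,S]$, and the subset where $|\qq_\mu|\leq s$ is empty or an initial interval. Define a continuous function $\hat\pp$ by
\[
\hat\pp=\pp_\mu\ \text{ where }|\pp_\mu|>s\text{ and at }t_\mu,\qquad\hat\pp'=-\hat\pp+u_\mu\ \text{ on }[t_\mu,S].
\]
For $z\geq t_\mu$ we have
\[
|\pp_\mu-\hat\pp|(z)\leq\int_{t_\mu}^ze^{z'-z}|u-u_\mu|\,dz'\leq\varepsilon .
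\]
If $\mu$ is slow at $z$, then it is slow on all of $[t_\mu,z]$. There $|u-u_\mu|\leq w$, so in this case $|\pp_\mu-\hat\pp|(z)\leq\hat w(z)$.

Let $\phi$ be smooth, odd and nondecreasing, and equal to $1$ on $[1,\infty)$. For $k>1/s$, discarding the nonnegative term $k\phi'(k\hat\pp)u_\mu^2$, we find
\[
\left(\phi(k\hat\pp)u_\mu\right)'\geq2\phi(k\hat\pp)\pp_\mu m_\mu-E_\mu-|k\hat\pp\,\phi'(k\hat\pp)|\,m_\mu .
\]
As $k\to\infty$, the last term stays bounded and tends to zero pointwise. Moreover $\mathrm{sign}(\hat\pp)\pp_\mu\geq|\pp_\mu|-2|\pp_\mu-\hat\pp|$. The integral of $m_\mu$ over the set where $\mu$ is fast is at most $G_\mu/s$. Integrating and passing to the limit, we obtain
\[
2\int_0^S|\pp_\mu|m_\mu\leq m_\mu(0)+m_\mu(S)+\int_0^SE_\mu+\frac{4\varepsilon}sG_\mu+4\int_0^Sm_\mu\hat w .
\]
Reversing $z$ exchanges the roles of $(\pp_\mu,u_\mu)$ and $(\qq_\mu,-v_\mu)$, so the same bound holds for $\qq_\mu$. Adding the two gives (\ref{single}).

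Given bounded weights $\omega_\mu\geq0$, put $m_\omega=\sum\omega_\mu^2m_\mu$ and
\[
\mathcal G=\sum\omega_\mu^2G_\mu,\quad\mathcal M=\max_{[0,S]}m_\omega,\quad\mathcal B=m_\omega(0)+m_\omega(S),\quad\mathcal E=\int_0^S\sum\omega_\mu^2E_\mu .
\]
By (\ref{ODE}), $\mathcal M\leq\mathcal B+2\mathcal G+\mathcal E$. Together with (\ref{single}) and $\int\hat w\leq2W$, this yields
\begin{equation}\label{sum}
\mathcal G+\mathcal M\leq C(\mathcal B+\mathcal E+\mathcal MW).
\end{equation}

\textit{Step 2: the weights $\omega_\mu=1$.} Pointwise, $|\psi^{\rm s}|\leq\sqrt\varepsilon$ and $|\psi^{\rm f}|\leq2\sqrt\varepsilon$. The part of $\xi$ that is quadratic in $\psi^{\rm s}$ is constant on the fiber. So by (\ref{coulomb}),
\begin{equation}\label{Abound}
\|A\|\leq C\|\tilde\xi\|\leq C\sqrt{\varepsilon w},\qquad\sup|A|\leq C\sqrt\varepsilon .
\end{equation}
The fast modes contribute at most $2\sqrt w\,\|A\psi\|\leq C\varepsilon w$ to $\sum E_\mu$. Since $\av A=0$, a slow mode $\nu$ has $(A\psi)_\nu=(A\psi^{\rm f})_\nu$, and so $E_\nu\leq2\sqrt\varepsilon\,\|A\|\sqrt w\leq C\varepsilon w$. Thus $\mathcal E\leq C\varepsilon W$. We also have $\mathcal B\leq2\varepsilon$, $\mathcal M\leq\varepsilon$ and $sW\leq\mathcal G$. For small $\varepsilon$, (\ref{sum}) gives
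\begin{equation}\label{Wbound}
sW\leq\sum G_\mu\leq C\varepsilon .
\end{equation}
Now
\[
Q_1+Q_2=\sum(\pp_\mu u_\mu-\qq_\mu v_\mu)+\av{\tilde a_1\tilde\xi_2+\tilde a_2\tilde\xi_1},
\]
which has bounded integral over $[0,S]$ by (\ref{Abound}) and (\ref{Wbound}). By (\ref{Q1}) and (\ref{Q2}), $m^2\leq Q_1+Q_2+(Q_1-Q_2)'$. This proves the first estimate.

\textit{Step 3: the weights $\omega_\mu=|e^{i\mu_1t}-1|/t$.} Now $m_\omega=\|\delta_t\psi\|^2$, and $|\delta_t\psi^{\rm s}|\leq\sqrt{\mathcal M}$ pointwise. Let $w_1=\|\delta_t\psi^{\rm f}\|^2$, so that $s\int w_1\leq\mathcal G$. The product rule for difference quotients, together with (\ref{coulomb}) and (\ref{Abound}), gives in turn
\begin{align*}
\|\delta_tA\|\leq C\|\delta_t\xi\|&\leq C\big(\sqrt{\varepsilon w_1}+\sqrt{\mathcal Mw}\big),\\
\|\delta_t(A\psi)\|&\leq C\sqrt\varepsilon\big(\sqrt{w_1}+\sqrt{\mathcal Mw}\big),\\
\av{|\delta_t(A\psi^{\rm f})|}&\leq C\sqrt w\big(\sqrt{\varepsilon w_1}+\sqrt{\mathcal Mw}\big).
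\end{align*}
Separating the fast modes from the slow one as in Step 2,
\[
\sum\omega_\mu^2E_\mu\leq2\sqrt{w_1}\,\|\delta_t(A\psi)\|+2\sqrt{\mathcal M}\,\av{|\delta_t(A\psi^{\rm f})|}\leq C(\sqrt\varepsilon\,w_1+\mathcal Mw).
\]
By (\ref{sum}) and (\ref{Wbound}), $\mathcal G+\mathcal M\leq C(\mathcal B+\sqrt\varepsilon\,\mathcal G+\varepsilon\mathcal M)$. For small $\varepsilon$ this gives $\mathcal M\leq C\mathcal B$, which is the second estimate.
\end{proof}

The fibers have diameter and area at most $C$. The function $|\psi|^2$ is uniformly Lipschitz, and the integral of $\xi_3$ over a fiber is an integer multiple of $2\pi$ that does not depend on $z$. We can therefore fix $\varepsilon_1>0$, depending only on $\kappa$, such that $m(z)\leq\varepsilon_1$ implies both $\av{\xi_3}=0$ and $|\psi|^2\leq\varepsilon$ on $T_z$.

\begin{lemma}\label{return}
There is $S_0$, depending only on $\kappa$, such that no solution has $m(0)=\varepsilon_1$ and $m\leq\varepsilon_1$ on $[0,S_0]$.
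\end{lemma}

\begin{proof}
Suppose that such solutions exist, possibly on different manifolds, for a sequence $S_0\to\infty$. By Lemma \ref{positive} and the monotonicity of $e^zQ_1$, there is $c>0$ with
\begin{equation}\label{Qlow}
Q_1(z)\geq ce^{-z}\qquad\text{for }z\geq0 .
\end{equation}
In particular $m>0$ there. By Lemma \ref{modes} we can pick $S\in[S_0/2,S_0]$ such that $t=\sqrt{m(S)}$ tends to zero along the sequence.

After a gauge transformation $e^{i(\nu_1x+\nu_2y)}$ with $\nu\in\Lambda^*$, we may assume that $\pp_\mu^2+\qq_\mu^2$ is smallest for $\mu=0$ when $z=0$. By (\ref{apriori}) and (\ref{coulomb}), $\sum(\pp_\mu^2+\qq_\mu^2)m_\mu\leq C$. Hence $\varepsilon_1\bar a_1(0)^2\leq C$, and $|\bar a_1|\leq C$ for all $z\geq0$ by (\ref{mean}). It follows that $\|\partial_x\psi\|\leq Ce^z$ for $z\geq0$. Thus $\|\delta_t\psi\|(0)\leq C$, while $\|\delta_t\psi\|(S)\leq2$ by the choice of $t$. Lemma \ref{modes} now gives
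\[
\|\delta_t\xi\|\leq C\|\delta_t\psi\|\leq C\qquad\text{on }[0,S].
\]

We use this to compare $Q_1$ and $u'$ with their values for a single mode. By (\ref{first}),
\[
Q_1=\bar a_1u+e^{-z}\sum\mu_1u_\mu+\av{\tilde a_1\xi_2},\qquad\tfrac12u'=\bar a_1m+e^{-z}\sum\mu_1m_\mu+\av{\tilde a_1|\psi|^2}.
\]
We split each Fourier sum according to whether $|\mu_1|t\leq1$. If so, then $|\mu_1|\leq2\omega_\mu$, with the weights of Step 3. This gives
\[
\sum|\mu_1|m_\mu\leq2\sqrt m\,\|\delta_t\psi\|+t\|\partial_x\psi\|^2\leq C\sqrt m+Cte^{2z}.
\]
Let $F$ be $\xi_2$ or $|\psi|^2$. Using $2|\mu_1\mu_2|\geq\kappa$ and $\|e_2F\|\leq C\sqrt m$, we get in the same way
\[
|\av{\tilde a_1F}|\leq C\sum_{\mu\neq0}|\xi_\mu||F_\mu|\leq Ce^{-z}\|\delta_t\xi\|\|e_2F\|+Ct\|\partial_x\xi\|\|F\|\leq Ce^{-z}\sqrt m+Cte^z .
\]
Altogether,
\begin{equation}\label{approx}
|Q_1-\bar a_1u|+|u'-2\bar a_1m|\leq Ce^{-z}\sqrt m+Cte^z\qquad\text{on }[0,S].
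\end{equation}

The functions $m,u,\bar a_1,Q_1$ are uniformly bounded and uniformly Lipschitz on $[0,\infty)$. Pass to locally uniform limits, denoted by the same letters. The limits satisfy $|u|\leq m$, the bound (\ref{Qlow}), and, almost everywhere, (\ref{approx}) with $t=0$. They also satisfy $\int_0^\infty m^2<\infty$, so $m\to0$ as $z\to\infty$.

For large $z$, the right-hand side of (\ref{approx}) is then at most $\frac c2e^{-z}$. Hence $\bar a_1u\geq\frac c2e^{-z}$, so $u$ does not vanish and has the sign of $\bar a_1$. Moreover
\[
|u|'\geq2|\bar a_1|m-\tfrac c2e^{-z}\geq2\bar a_1u-\tfrac c2e^{-z}>0 .
\]
So $|u|$ is eventually positive and increasing. This contradicts $|u|\leq m\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The function $m$ is periodic and not identically zero. By the first estimate of Lemma \ref{modes}, it must exceed $\varepsilon_1$ somewhere. Suppose $m(z)<\varepsilon_1$, and let $z_0<z$ be the last point before $z$ with $m(z_0)=\varepsilon_1$. Then $z-z_0\leq S_0$ by Lemma \ref{return}. By Lemma \ref{positive},
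\[
C\sqrt{m(z)}\geq Q_1(z)\geq e^{-S_0}Q_1(z_0)\geq e^{-S_0}c_{\varepsilon_1}.\qedhere
\]
\end{proof}

\section{Transversality}\label{trans}

Let $Y$ be a rational homology sphere. Each spin$^c$ structure then has a unique reducible solution up to gauge. To perturb the equations we need to know the kernel of its Dirac operator. With Theorem \ref{other} in mind, we treat all the metrics $g_{\theta,t}$ at once.

Set $\alpha=2\cos(\theta/2)$ and $\beta=2\sin(\theta/2)$. The frame
\[
f_1=\frac{e_1+e_2}{t\alpha},\qquad f_2=\frac{e_2-e_1}{t\beta},\qquad f_3=e_3
\]
is orthonormal for $g_{\theta,t}$, and the maps (\ref{isom}) act on it by sign changes. Let $\nabla$ be the flat connection on the spinor bundle that makes the $\rho(f_j)$ locally parallel and induces the flat connection on the determinant line. We may regard the bundle and $\nabla$ as independent of $t$. Put $D_0=\sum\rho(f_j)\nabla_{f_j}$.

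For an orthonormal frame with $[f_2,f_3]=c_1f_1$ and cyclic permutations, the Dirac operator differs from $D_0$ by the scalar $\pm(c_1+c_2+c_3)/4$. Here $(c_1,c_2,c_3)=(-\alpha/\beta,\beta/\alpha,0)$. So the Dirac operator of the reducible solution is
\begin{equation}\label{shift}
D_0-\delta_\theta,\qquad|\delta_\theta|=\tfrac12|\cot\theta| .
\end{equation}
The next lemma was proved in \cite{Lin} for $\Solv$ torus bundles with small fibers and the left-invariant spin structure.

\begin{lemma}\label{harmonic}
For all $\theta$ and $t$ and every spin$^c$ structure, the kernel of $D_0$ consists of the $\nabla$-parallel spinors.
\end{lemma}

\begin{proof}
On the universal cover, trivialize the bundle so that $\nabla=d$ and $\rho(f_j)=i\tau_j$. The lattice $\Lambda$ acts through a character, so spinors have Fourier expansions over a coset of $\Lambda^*$. This coset is discrete and invariant under a hyperbolic diagonal matrix, so again $\mu_1\mu_2\neq0$ unless $\mu=0$. If $D_0\psi=0$, then
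\[
t\psi_\mu'=p\Big(\frac{\tau_2}\alpha+\frac{\tau_1}\beta\Big)\psi_\mu+q\Big(\frac{\tau_2}\alpha-\frac{\tau_1}\beta\Big)\psi_\mu,\qquad\text{so}\qquad t\left(\psi_\mu^*(\alpha\tau_2+\beta\tau_1)\psi_\mu\right)'=4p|\psi_\mu|^2 .
\]
For $\mu\neq0$, the function $r_\mu|\psi_\mu|$ is bounded, and therefore $\psi_\mu\to0$ as $z\to\pm\infty$. Since $p$ has constant sign, $\psi_\mu=0$. The zero mode is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{lower}, an irreducible solution has $m\geq c(\kappa)/2$ everywhere. If $\lambda_1\geq1$ on an interval of length $\ell$, Proposition \ref{stretch} gives $(\ell-4)c(\kappa)^3\leq8C$. This is impossible once $\ell=\ell(\kappa)$ is large, which proves the statement about the unperturbed equations.

Let $Y$ now be a rational homology sphere. Following \cite[Chapter 37]{KM} and \cite{Lin}, we replace the Dirac equation by $D_B\Psi=\delta\Psi$. Some element of $\pi_1(Y)$ reverses $z$. By (\ref{isom}), the left-invariant $1$-forms that descend to $Y$ are therefore multiples of a single form $\eta=\X+\lambda\Y$, with $\lambda=\pm1$. By (\ref{curl}), $\ast d\eta=\lambda\eta$. We claim that there are no irreducible solutions when $\delta$ is small and $\lambda\delta>0$.

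Otherwise, take irreducible solutions $(a_i,\psi_i)$ with $\delta_i\to0$ and $\lambda\delta_i>0$, in Coulomb gauge on $Y$ with respect to the reducible solution. By compactness they converge to the reducible solution. Let $s_i=\|\psi_i\|_{L^2(Y)}$. The equations read
\[
D_0\psi_i-\sum_j(a_i)_j\tau_j\psi_i=\delta_i\psi_i,\qquad\ast da_i=\xi(\psi_i).
\]
After passing to a subsequence, $\psi_i/s_i$ converges smoothly to a unit element $\varphi$ of $\ker D_0$. By Lemma \ref{harmonic}, $\xi(\varphi)$ is left-invariant, hence a nonzero multiple of $\eta$. So $a_i/s_i^2\to\lambda\xi(\varphi)$. Pairing the first equation with $\varphi$, we obtain
\[
\delta_i/s_i^2\to-\lambda\int_Y|\xi(\varphi)|^2,
\]
which contradicts $\lambda\delta_i>0$.

For small $\delta$ with $\lambda\delta>0$, there are thus no irreducible solutions, and $D_0-\delta$ is invertible. By compactness in the blown-up configuration space, these two properties persist together under any further sufficiently small tame perturbation. Such a perturbation can be chosen to be regular \cite[Chapters 12 and 15]{KM}.
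\end{proof}

\begin{remark}
When $\eta$ descends to $Y$, the holonomy of the frame connection fixes it, so the spin$^c$ structure determined by $\eta$ has a nonzero parallel spinor. By (\ref{shift}) this spinor is harmonic. For this reason we have chosen a sign for $\delta$, and have not relied on the vanishing of harmonic spinors stated in Section 3 of the arXiv version of \cite{Lin}.
\end{remark}

\section{Large fibers}\label{large}

We recall some classical reduction theory, see for example \cite{CF}. Call a nonzero $\mu\in\Lambda^*$ \textit{minimal} if no nonzero lattice point has both coordinates smaller in absolute value. The minimal points form a sequence $\pm\mu^i$, $i\in\mathbb Z$, with $|\mu_1^i|$ increasing and $|\mu_2^i|$ decreasing. They satisfy
\[
|\mu_1^{i+1}|=a_i|\mu_1^i|+|\mu_1^{i-1}|,\qquad|\mu_2^{i-1}|=a_i|\mu_2^i|+|\mu_2^{i+1}|,\qquad|\mu_1^{i+1}\mu_2^i|+|\mu_1^i\mu_2^{i+1}|=V .
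\]
Here $V=4\pi^2/\mathrm{area}(T_z)$ is the covolume of $\Lambda^*$, and $(a_i)$ is the periodic sequence from the introduction. It follows that
\begin{equation}\label{markov}
\frac V{a_i+2}<|\mu_1^i\mu_2^i|<\frac V{a_i},\qquad z_{\mu^i}<z_{\mu^{i+1}},\qquad z_{\mu^{i+2}}-z_{\mu^i}\geq\log2 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{corol}]
The assumption on the area says that $V\geq3/2$. The minimum in (\ref{cosh}) is attained at a minimal point. By (\ref{markov}) we may therefore take $\kappa=3/(n+2)$. If $a_i=1$, then $r_{\mu^i}\geq1$ everywhere. For any $i$, we have $r_{\mu^i}\geq1$ when $|z-z_{\mu^i}|\geq\log(n+2)$. So a run of $k$ ones produces an interval of length at least $\frac{k-2}2\log2-2\log(n+2)$ on which $\lambda_1\geq1$. Theorem \ref{main} applies when $k$ is large in terms of $n$.

To construct the examples, consider the continued fraction $\omega=[n;\overline{1,\dots,1,2n}]$ with $k$ ones. Since the block of ones is a palindrome, the Galois conjugate of $\omega$ is $-\omega$. Let $\Lambda^*$ be spanned by $b(1,1)$ and $b(\omega,-\omega)$, where $b^2=3/(4\omega)$. Then $V=3/2$, and $(a_i)$ has period $(2n,1,\dots,1)$. Choose a unit $U>1$ of norm one in $\mathbb Q(\omega)$ that preserves $\mathbb Z+\mathbb Z\omega$. The map
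\[
\gamma_0(x,y,z)=\Big(y+\frac\pi{2b},\ x+\frac\pi{2b},\ -z\Big)
\]
is a free isometric involution of $M$. So is its conjugate $\gamma_1$ by the isometry $(x,y,z)\mapsto(x/U,Uy,z+\log U)$. These two involutions cover distinct reflections of the $z$-line, so they generate a free cocompact action of the infinite dihedral group. The quotient $Y$ is a $\Solv$ rational homology sphere. For each $n$, we take $k$ so large that the first part applies. The diameter of $T_0$ is at least $\pi/(\sqrt2\,b)$, which tends to infinity with $n$.

It remains to bound $\lambda_1^*$. In the mode $\mu=(b,b)$, consider the form
\[
\vartheta=e^{-r^2}\left(-2p\X+2q\Y+i\Z\right)e^{ib(x+y)} .
\]
It is coclosed and invariant under $\gamma_0$. Its translates under the powers of $\gamma_0\gamma_1$ lie in distinct modes. Their sum is thus a smooth coexact complex form on $Y$, with the same Rayleigh quotient as $\vartheta$ has on $M$. By (\ref{curl}), $|d\vartheta|^2\leq Cr^2e^{-r^2}$. Hence
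\[
\int_\R\|d\vartheta\|^2dz\leq C\int_\R\big(p^2e^{-p^2}+q^2e^{-q^2}\big)dz=C,\qquad\int_\R\|\vartheta\|^2dz\geq\int_\R e^{-2r^2}dz\geq2e^{-4}\log(1/b),
\]
with $C$ universal. Therefore $\lambda_1^*=O(1/\log n)$.
\end{proof}

For the other left-invariant metrics, the scalar in (\ref{shift}) makes eigenvalues cross zero as the fibers grow, much as happens for Hitchin's Berger spheres \cite{Hit}.

\begin{proof}[Proof of Theorem \ref{other}]
Write $\delta=\delta_\theta\neq0$. Let $N(t)$ be the number of eigenvalues of $D_0$ strictly between $0$ and $\delta$, counted with complex multiplicity. We first show that $N(t)\to\infty$.

Fix a mode $\mu\neq0$ as in the proof of Lemma \ref{harmonic}, and an integer $j$. Choose a $j$-dimensional space of smooth functions $\chi$, compactly supported in $(z_\mu,\infty)$, with $\|\chi'\|_{L^2}\leq\frac{|\delta|}4\|\chi\|_{L^2}$. Consider the spinors
\[
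\psi=\chi(z)e^{-i\delta z/2}e^{i(\mu_1x+\mu_2y)}(1,0)
\]
on $M$. On this space, the part of $D_0$ tangent to the fibers is $O(1/t)$. So for large $t$,
\[
\|(D_0-\delta/2)\psi\|_{L^2(M)}\leq\tfrac{|\delta|}3\|\psi\|_{L^2(M)} .
\]
A nontrivial deck transformation either changes the mode, or reflects the $z$-line about $z_\mu$ and so moves the support off itself. The translates of $\psi$ are therefore mutually orthogonal, as are those of $(D_0-\delta/2)\psi$. Summing over the deck group gives a $j$-dimensional space of spinors on $Y$ satisfying the same inequality. Hence $N(t)\geq j$ for large $t$.

By Lemma \ref{harmonic}, $\dim\ker D_0$ does not depend on $t$, so no eigenvalue of $D_0$ crosses $0$. Choose sufficiently small regular perturbations for $g_{\theta,1}$ and $g_{\theta,t}$. By (\ref{shift}), the spectral flow between the two perturbed Dirac operators has absolute value at least $N(t)-C$, with $C$ independent of $t$.

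The Floer complex $\check C$ of \cite{KM} is generated by the finitely many irreducible solutions, together with one reducible generator in each degree $d(t),d(t)+2,d(t)+4,\dots$. Up to sign, $d(t)-d(1)$ is twice the spectral flow. The graded homology of $\check C$ does not depend on $t$. Compare the Euler characteristics of the two complexes, truncated at the same large degree. The signed counts of irreducible solutions must differ by $|d(t)-d(1)|/2\geq N(t)-C$, and this tends to infinity with $t$.
\end{proof}

\begin{thebibliography}{BGW}
\bibitem[BGW]{BGW} S. Boyer, C. McA. Gordon and L. Watson, \textit{On L-spaces and left-orderable fundamental groups}, Math. Ann. 356 (2013).
\bibitem[CF]{CF} T. Cusick and M. Flahive, \textit{The Markoff and Lagrange spectra}, Amer. Math. Soc., 1989.
\bibitem[Hit]{Hit} N. Hitchin, \textit{Harmonic spinors}, Adv. Math. 14 (1974).
\bibitem[KM]{KM} P. Kronheimer and T. Mrowka, \textit{Monopoles and three-manifolds}, Cambridge Univ. Press, 2007.
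\bibitem[Lin]{Lin} F. Lin, \textit{Monopole Floer homology and SOLV geometry}, Ann. H. Lebesgue 3 (2020); arXiv:1812.10848. Section numbers and constants refer to the arXiv version.
\bibitem[Lin1]{Lin1} F. Lin, \textit{Monopole Floer homology and the spectral geometry of three-manifolds}, arXiv:1705.08817.
\bibitem[Lin2]{Lin2} F. Lin, \textit{Topology of the Dirac equation on spectrally large three-manifolds}, arXiv:2401.02724.
\bibitem[LL]{LL} F. Lin and M. Lipnowski, \textit{The Seiberg-Witten equations and the length spectrum of hyperbolic three-manifolds}, J. Amer. Math. Soc. 35 (2022); arXiv:1810.06346.
\bibitem[Mil]{Mil} J. Milnor, \textit{Curvatures of left invariant metrics on Lie groups}, Adv. Math. 21 (1976).
\bibitem[RR]{RR} J. Rasmussen and S. D. Rasmussen, \textit{Floer simple manifolds and L-space intervals}, Adv. Math. 322 (2017).
\bibitem[Sco]{Sco} P. Scott, \textit{The geometries of $3$-manifolds}, Bull. London Math. Soc. 15 (1983).
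\bibitem[Wit]{Wit} E. Witten, \textit{Monopoles and four-manifolds}, Math. Res. Lett. 1 (1994).
\end{thebibliography}
\end{document}
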